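\documentclass[12pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\def\qed{\hfill$\Box$}
\def\sm{\setminus}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}}
\def\K{\mathcal{K}}
\def\Prob{\mathbb{P}}
\def\Ex{\mathbb{E}}
\begin{document}
\title{Compression and a weighted $t$-intersection theorem for all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Give each vertex of a graph $G$ a positive activity, and weight each independent set by the product of the activities of its vertices. We prove that if no activity exceeds $1/t$ then no $t$-intersecting family of independent sets is heavier than the heaviest family of all independent sets through $t$ fixed vertices. This holds for every graph and every $t\geq 1$, and the constant $1/t$ is best possible. For $t\geq 2$ we also determine all the extremal families.

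For the empty graph the bound is the biased Erd\H os-Ko-Rado theorem, and for $t=1$ it is the weighted form of Chv\'atal's conjecture for independent sets. In general it is a limiting case of conjectures of Holroyd and Talbot and of Borg. The proof uses a compression which replaces the hard-core measure of any graph by a mixture of product measures.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a finite graph. We write $\I(G)$ for the family of its independent sets and $\I^{(r)}(G)$ for those of size $r$. A family $\A$ is \emph{$t$-intersecting} if $|A\cap B|\geq t$ for all $A,B\in\A$, not necessarily distinct. The simplest examples are the \emph{$t$-stars}
\[
\I_K(G)=\{A\in\I(G):K\subseteq A\},\qquad K\in\I^{(t)}(G).
\]
Their natural competitors are the families
\[
\F_L(G)=\{A\in\I(G):|A\cap L|\geq t+1\},\qquad L\subseteq V,\ |L|=t+2.
\]

Holroyd and Talbot \cite{HT1} used a compression along the edges of $G$ to extend the Erd\H os-Ko-Rado theorem \cite{EKR} to the independent sets of several classes of graphs, including disjoint unions of complete graphs and powers of paths. The central problem in the area is to find a theorem of this kind which is sharp and applies to all graphs. Let $\mu(G)$ be the least size of a maximal independent set.

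\begin{conj}[Holroyd and Talbot \cite{HT2} for $t=1$, Borg \cite{B}]\label{conj}
If $r\geq t$ and $\mu(G)\geq (t+1)(r-t+1)$ then every $t$-intersecting family in $\I^{(r)}(G)$ has size at most $\max_K|\I_K(G)\cap\I^{(r)}(G)|$.
\end{conj}

For the empty graph this is Wilson's theorem \cite{W}. Borg, who made his conjecture for arbitrary hereditary families, proved the conclusion when $\mu(G)$ is large in terms of $r$ and $t$. Kupavskii \cite{K} showed that $\mu(G)\geq Ctr\log^2(2r)$ suffices, for an absolute constant $C$.

We consider the weighted form of this problem. Give each vertex $v$ an \emph{activity} $\lambda_v>0$ and, for $\A\subseteq\I(G)$, put
\[
w(\A)=\sum_{A\in\A}\ \prod_{v\in A}\lambda_v.
\]
After normalisation $w$ is the \emph{hard-core measure} of $G$. If $G$ is empty and all activities equal $\lambda$, it is the distribution of a \emph{$p$-random} set, which contains each vertex independently with probability $p=\lambda/(1+\lambda)$.

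Sharp results are known in two cases. The first is the empty graph. The inequality below goes back to Ahlswede and Khachatrian \cite{AK}, and Friedgut \cite{F} gave a spectral proof. For the case of equality see Filmus \cite{Fi}.

\begin{thm}[\cite{AK,Fi,F}]\label{cubethm}
Let $p=1/(t+1)$ and let $X$ be a $p$-random subset of $V$. If $\B\subseteq 2^V$ is $t$-intersecting then $\Prob(X\in\B)\leq p^t$. For $t\geq 2$ equality holds iff $\B=\{A:K\subseteq A\}$ with $|K|=t$, or $\B=\{A:|A\cap L|\geq t+1\}$ with $|L|=t+2$.
\end{thm}

Unequal activities on the empty graph are treated by Wu and Feng \cite{WF}. The second case is $t=1$. It follows from the recent proof of the conjectures of Chv\'atal and Kleitman, which applies to all hereditary families (see also \cite{EFF}).

\begin{thm}[Chang, Liu and Liu \cite{CLL}]\label{chvthm}
If $\lambda_v\leq 1$ for all $v$ and $\A\subseteq\I(G)$ is $1$-intersecting then $w(\A)\leq\max_{v\in V}w(\I_{\{v\}}(G))$.
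\end{thm}

Our main result covers every graph and every $t$. We always assume that $G$ has an independent $t$-set, since otherwise every $t$-intersecting family in $\I(G)$ is empty.

\begin{thm}\label{mainthm}
Let $t\geq 1$ and let $G$ be any graph with $\lambda_v\leq 1/t$ for all $v$. If $\A\subseteq\I(G)$ is $t$-intersecting then
\[
w(\A)\leq\max_{K\in\I^{(t)}(G)}w(\I_K(G)).
\]
\end{thm}

The constant $1/t$ cannot be increased. In the empty graph on a set $L$ of $t+2$ vertices, all of activity $\lambda$, the weight of $\F_L(G)$ exceeds that of a $t$-star by $\lambda^t(t\lambda-1)$.

We can also say exactly when equality holds. For $A\subseteq V$ let $\Gamma(A)$ be the set of vertices with a neighbour in $A$.

\begin{thm}\label{eqthm}
For $t\geq 2$, equality holds in Theorem \ref{mainthm} iff either
\begin{itemize}
\item[(i)] $\A$ is a $t$-star of maximum weight, or
\item[(ii)] $\A=\F_L(G)$, where $L$ is an independent set of $t+2$ vertices, each of activity $1/t$, and for every $t$-set $K\subseteq L$ we have $\Gamma(K)=\Gamma(L)$ and $\I_K(G)$ is a $t$-star of maximum weight.
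\end{itemize}
In particular, if at most $t+1$ vertices have activity exactly $1/t$ then only $t$-stars are extremal.
\end{thm}

Conjecture \ref{conj} predicts the bound of Theorem \ref{mainthm} at the critical activity $1/t$. To see this, take the disjoint union of $G$ with a complete multipartite graph having $m$ parts of size $(t+1)r$, where $r>|V|$. A set $A\in\I(G)$ is the trace on $V$ of exactly $m\binom{(t+1)r}{r-|A|}$ independent $r$-sets. Letting first $m$ and then $r$ tend to infinity gives the weights $t^{-|A|}$. We do not prove Conjecture \ref{conj} itself: our compression changes the sizes of sets, and so does not act on a single level $\I^{(r)}(G)$.

The proof in fact gives a more general statement, in which we may prescribe the $t$-sets that count as intersections. If $\K$ is a non-empty family of $t$-sets, we call $\A$ \emph{$\K$-intersecting} if $A\cap B$ contains a member of $\K$ for all $A,B\in\A$.

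\begin{thm}\label{genthm}
Let $\emptyset\neq\K\subseteq\I^{(t)}(G)$ and let $\lambda_v\leq 1/t$ for all $v$. If $\A\subseteq\I(G)$ is $\K$-intersecting then $w(\A)\leq\max_{K\in\K}w(\I_K(G))$.
\end{thm}

All three theorems rest on two lemmas. Throughout, $S$ is a random independent set drawn from the hard-core measure, so that $\Prob(S\in\A)=w(\A)/w(\I(G))$, and $p_v=\lambda_v/(1+\lambda_v)$. An \emph{up-set} is a subfamily of $2^V$ closed under taking supersets. Its members need not be independent.

The first lemma is the compression. It holds for arbitrary positive activities.

\begin{lem}\label{complem}
Let $R\subseteq V$ contain each vertex $v$ with probability $p_v$, independently of the other vertices and of $S$. If $\A\subseteq\I(G)$ is $\K$-intersecting then there is a $\K$-intersecting up-set $\B\supseteq\A$ with
\[
\Prob(S\in\A)\leq\Prob(R\sm\Gamma(S)\in\B).
\]
\end{lem}

Once $S$ is given, $R\sm\Gamma(S)$ has a product distribution. The second lemma is an intersection theorem for mixtures of such distributions.

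\begin{lem}\label{mixlem}
Let $p=1/(t+1)$, let $X$ be a $p$-random subset of $V$, and let $Z$ be any random subset of $V$ which is independent of $X$. If $\K$ is a non-empty family of $t$-subsets of $V$ and $\B$ is a $\K$-intersecting up-set then
\[
\Prob(X\cap Z\in\B)\leq p^t\max_{K\in\K}\Prob(K\subseteq Z).
\]
\end{lem}

Even for Theorem \ref{mainthm} we need this maximum to be restricted to $\K$, because a $t$-set which contains an edge can be more likely to avoid $\Gamma(S)$ than any independent $t$-set.

The compression grew out of an observation in \cite{HT1}: if $uv$ is an edge and a family of independent sets is intersecting, then so is the family of sets $C$ for which both $C\cup\{u\}$ and $C\cup\{v\}$ are members. The set $V\sm\Gamma(S)$ of uncovered vertices is familiar from work on occupancy fractions \cite{DJPR}. The proof of Lemma \ref{mixlem} starts from a multivariate form of the identities behind Friedgut's argument \cite{F}. Estimating each Fourier coefficient by the chance that its variables are available is in the spirit of Schramm and Steif \cite{SS}, and of the way star sizes enter \cite{CLL,EFF}. Theorem \ref{chvthm} is not used, and Theorem \ref{cubethm} is needed only for Theorem \ref{eqthm}.

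\section{Proofs}
\emph{Proof of Lemma \ref{complem}:} We pass from $S$ to $R\sm\Gamma(S)$ one vertex at a time. For $W\subseteq V$ let
\[
H_W=(S\sm W)\cup\big((R\cap W)\sm\Gamma(S)\big),
\]
so that $H_\emptyset=S$ and $H_V=R\sm\Gamma(S)$. Let $v\in V\sm W$ and let $\B$ be a $\K$-intersecting up-set. We will find a $\K$-intersecting up-set $\B'$ which contains all the independent members of $\B$ and satisfies
\begin{equation}\label{step}
\Prob(H_W\in\B)\leq\Prob(H_{W\cup\{v\}}\in\B').
\end{equation}
The lemma follows by starting with the up-set generated by $\A$ and applying this to each vertex in turn.

Let $N=\Gamma(\{v\})$, and for $A\subseteq V$ write $A^\circ=A\sm(N\cup\{v\})$. Define
\begin{eqnarray*}
\C&=&\{A\subseteq V:A^\circ\cup\{v\}\in\B\textrm{ and }A^\circ\cup N\in\B\},\\
\D&=&\{A\subseteq V:A\sm N\in\B\},\\
\E&=&\{A\subseteq V:A\sm\{v\}\in\B\},
\end{eqnarray*}
and let $\B'=\C\cup\D\cup\E$. These are all up-sets. An independent member of $\B$ lies in $\D$ if it contains $v$, and in $\E$ if it does not.

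To show that $\B'$ is $\K$-intersecting, take $A,B\in\B'$. It is enough to find two members of $\B$ whose intersection lies in $A\cap B$. Since $\D\cup\E\subseteq\B$ we may assume that $A\in\C$. If $B\in\C$ take $A^\circ\cup\{v\}$ and $B^\circ\cup N$. If $B\in\D$ take $A^\circ\cup N$ and $B\sm N$. If $B\in\E$ take $A^\circ\cup\{v\}$ and $B\sm\{v\}$. In each case the intersection is $A^\circ\cap B^\circ$.

We prove (\ref{step}) conditionally on the values of $S_0=S\sm\{v\}$ and $R\sm\{v\}$. Let
\[
H=(S_0\sm W)\cup\big((R\cap W)\sm\Gamma(S_0)\big),
\]
and note that $v\notin H$. If $S_0$ meets $N$ then $S=S_0$ and $v\in\Gamma(S)$, so $H_W=H_{W\cup\{v\}}=H$. As $H\in\B$ implies $H\in\E$, the inequality holds in this case.

Now suppose that $S_0\cap N=\emptyset$. The events $v\in S$ and $v\in R$ are then conditionally independent, and each has conditional probability $p_v$. If $v\notin S$ then $H_W=H$, while if $v\in S$ then $H_W=H^\circ\cup\{v\}$. The set $H_{W\cup\{v\}}$ agrees with $H_W$ away from $v$, and it contains $v$ iff $v\in R$. If neither $H$ nor $H^\circ\cup\{v\}$ is in $\B$ then the left side of (\ref{step}) is zero. There are three other cases.
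\begin{itemize}
\item[(a)] Only $H$ is in $\B$. The left side is $1-p_v$, and $H_{W\cup\{v\}}\in\E$ whenever $v\notin S$.
\item[(b)] Only $H^\circ\cup\{v\}$ is in $\B$. The left side is $p_v$, and $H_{W\cup\{v\}}\in\D$ whenever $v\in R$.
\item[(c)] Both are in $\B$. Then $H^\circ\cup N\in\B$, because this set contains $H$. Hence $H_{W\cup\{v\}}\in\C$ always.
\end{itemize}
So (\ref{step}) holds in every case. \qed

\medskip
\emph{Proof of Lemma \ref{mixlem}:} For $v\in V$ and $A\subseteq V$ let $\chi_v(A)=\sqrt t$ if $v\in A$, and $\chi_v(A)=-1/\sqrt t$ otherwise. The products $\chi_T=\prod_{v\in T}\chi_v$, for $T\subseteq V$, form an orthonormal basis for the real functions on $2^V$ with respect to the distribution of $X$. We write $\hat f(T)=\Ex f(X)\chi_T(X)$. Call a set \emph{free} if it contains no member of $\K$.

\smallskip
\emph{Step 1: two identities.} Suppose that $f:2^V\to\mathbb{R}$ vanishes outside $\B$. Then for every free set $J$
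\begin{equation}\label{basic}
\sum_{T\supseteq J}(-1/t)^{|T|}\hat f(T)^2=0.
\end{equation}
Indeed, if $X'$ is an independent copy of $X$ then this sum is the expectation of
\[
f(X)f(X')\prod_{v\in J}\Big(-\frac{\chi_v(X)\chi_v(X')}{t}\Big)\prod_{v\notin J}\Big(1-\frac{\chi_v(X)\chi_v(X')}{t}\Big).
\]
If $f(X)f(X')\neq0$ then $X\cap X'$ is not free. It therefore contains a vertex $v\notin J$, and the factor belonging to $v$ is zero.

For $T\subseteq V$ define
\[
c(T)=\sum_{J\subseteq T,\ J\textrm{ not free}}(-1)^{|T\sm J|}.
\]
The same sum taken over the free subsets of $T$ is $-c(T)$ if $T\neq\emptyset$, and is $1$ if $T=\emptyset$. So multiplying (\ref{basic}) by $(-1)^{|J|}$ and summing over all free $J$ gives
\begin{equation}\label{id1}
\hat f(\emptyset)^2=\sum_{T}c(T)\,t^{-|T|}\hat f(T)^2.
\end{equation}

Next define the integers
\[
M_k=\sum_{m=t}^{k}(-1)^{m-t}\binom{m-1}{t-1}t^{k-m},
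\]
so that $M_k=0$ for $k<t$. Sorting the subsets of $\{1,\ldots,k\}$ by their $t^{\textrm{th}}$ smallest element shows that
\[
\sum_{j\geq t}\binom kj y^j=y^t\sum_{m=t}^k\binom{m-1}{t-1}(1+y)^{k-m}.
\]
With $y=-(t+1)$ this yields
\[
(-1/t)^k\sum_{j<t}\binom kj(-t-1)^j=1-(t+1)^tM_kt^{-k}.
\]
All sets of size less than $t$ are free. Multiplying (\ref{basic}) by $(-t-1)^{|J|}$, summing over these sets and using Parseval's identity, we obtain
\begin{equation}\label{id2}
p^t\,\Ex f(X)^2=\sum_T M_{|T|}\,t^{-|T|}\hat f(T)^2.
\end{equation}

\smallskip
\emph{Step 2: comparing the coefficients.} We claim that for all $T\subseteq V$
\begin{equation}\label{coeff}
M_{|T|}\geq0\qquad\textrm{and}\qquad c(T)\leq M_{|T|}.
\end{equation}
For $k\geq t$ we have
\begin{equation}\label{rec}
M_k=tM_{k-1}+(-1)^{k-t}\binom{k-1}{t-1},
\end{equation}
and hence
\[
M_t=1,\quad M_{t+1}=0,\quad M_{t+2}=\binom{t+1}2,\quad M_{t+3}=\frac{t(t^2-1)}3.
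\]
The numbers $\binom{m-1}{t-1}t^{-m}$, for $m\geq t$, are non-increasing, since the ratio of consecutive terms is $m/(t(m-t+1))\leq1$. The $M_kt^{-k}$ are their alternating partial sums. Therefore $M_k\geq0$, and
\begin{equation}\label{growth}
M_k\geq t^{k-l}M_l\qquad\textrm{if $k\geq l>t$ and $l-t$ is odd}.
\end{equation}

If $T$ is free then $c(T)=0$. So let $T$ be a set of size $k=t+d$ which is not free. If $t=1$ then the free subsets of $T$ are all the subsets of a single set, so $c(T)$ is $0$ or $(-1)^{k-1}$. In this case $M_k$ is $1$ for odd $k$ and $0$ for even $k$, so (\ref{coeff}) holds. We may now assume that $t\geq2$.

Let $\mathcal{G}$ be the family of sets $D\subseteq T$ for which $T\sm D$ is not free. It is closed under taking subsets, all its maximal members have size $d$, and
\[
c(T)=\sum_{D\in\mathcal{G}}(-1)^{|D|}.
\]

\emph{Case 1: $d\leq3$.} Let $n_i$ be the number of $i$-sets in $\mathcal{G}$, so $d\leq n_1\leq t+d$. If $d=0$ then $c(T)=1$, and if $d=1$ then $c(T)=1-n_1\leq0$. If $d=2$ then
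\[
c(T)=1-n_1+n_2\leq\binom{n_1-1}2\leq M_{t+2}.
\]
If $d=3$ then every pair in $\mathcal{G}$ lies in a triple in $\mathcal{G}$, so $n_3\geq n_2/3$ and
\[
c(T)\leq1-n_1+\frac23\binom{n_1}2=\frac{(n_1-1)(n_1-3)}3\leq\frac{t(t+2)}3.
\]
For $t\geq3$ this is at most $M_{t+3}$. For $t=2$ it gives $c(T)\leq2=M_5$, since $c(T)$ is an integer.

\emph{Case 2: $t=2$ and $d\geq4$.} For a graph $Q$ let $\sigma(Q)=\sum_{J\in\I(Q)}(-1)^{|J|}$, and let $a_j$ be the maximum of $|\sigma(Q)|$ over all graphs with at most $j$ vertices. The free subsets of $T$ are the independent sets of the graph on $T$ whose edges are the members of $\K$ inside $T$. Hence $|c(T)|\leq a_k$.

If $Q$ has maximum degree at most one then $|\sigma(Q)|\leq1$, as $\sigma$ is multiplicative over components. Otherwise choose a vertex $u$ of degree at least two. Then $\sigma(Q)=\sigma(Q')-\sigma(Q'')$, where $Q'$ is obtained by deleting $u$, and $Q''$ by deleting $u$ and its neighbours. Thus $a_0=a_1=a_2=1$, and $a_j\leq a_{j-1}+a_{j-3}\leq2a_{j-1}$ for $j\geq3$. It follows that $a_6\leq6$ and that $a_k\leq9\cdot2^{k-7}$ for $k\geq7$.

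On the other hand (\ref{rec}) gives $M_6=9$ and $M_7=12$, and then (\ref{growth}) gives $M_k\geq12\cdot2^{k-7}$ for $k\geq7$. So $c(T)\leq M_k$.

\emph{Case 3: $t\geq3$ and $d\geq4$.} Fix $u\in T$. Cancelling $D$ against $D\cup\{u\}$ shows that $c(T)$ is the sum of $(-1)^{|D|}$ over those $D\subseteq T\sm\{u\}$ with $D\in\mathcal{G}$ and $D\cup\{u\}\notin\mathcal{G}$. Partition the subsets of $T\sm\{u\}$ into symmetric chains \cite{BTK}. The sets in our sum meet each chain in an interval, so each chain contributes at most $1$. Only chains which contain a set of size at most $d$ can contribute, and there are
\[
s_d=\max_{j\leq d}\binom{t+d-1}j
\]
of these. By (\ref{growth}) it is enough to show that $s_d\leq t^{d-3}M_{t+3}$.

For $d=4$ and $t=3$ this reads $20\leq24$. For $d=4$ and $t\geq4$ we have $s_4=\binom{t+3}4$, and the inequality reduces to $(t+3)(t+2)\leq8t(t-1)$, which is true. Finally $s_{d+1}\leq ts_d$, because $\binom{t+d}j\leq2s_d$ for $j\leq d$, while
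\[
\binom{t+d}{d+1}=\frac{t+d}{d+1}\binom{t+d-1}d\leq ts_d.
\]
This completes the proof of (\ref{coeff}).

\smallskip
\emph{Step 3: averaging over $Z$.} Write
\[
\alpha=\Prob(X\cap Z\in\B),\qquad\delta=\max_{K\in\K}\Prob(K\subseteq Z).
\]
For $W\subseteq V$ let $f_W$ be the indicator function of $\{A:A\cap W\in\B\}$, and let $g=\Ex_Zf_Z$. Then $\hat g(\emptyset)=\alpha$. Since $\B$ is an up-set, all these functions vanish outside $\B$.

We have $\hat f_W(T)=0$ unless $T\subseteq W$. So the Cauchy-Schwarz inequality gives
\[
\hat g(T)^2\leq\Prob(T\subseteq Z)\,\Ex_Z\big[\hat f_Z(T)^2\big].
\]
If $c(T)>0$ then $T$ is not free, and so $\Prob(T\subseteq Z)\leq\delta$. Together with (\ref{coeff}) this shows that for every $T$
\begin{equation}\label{term}
c(T)\,\hat g(T)^2\leq\delta\,M_{|T|}\,\Ex_Z\big[\hat f_Z(T)^2\big].
\end{equation}
Multiply by $t^{-|T|}$ and sum over $T$. By (\ref{id1}) the left side becomes $\alpha^2$. By (\ref{id2}) and the fact that $f_Z^2=f_Z$, the right side becomes $\delta p^t\alpha$. Hence $\alpha\leq p^t\delta$. \qed

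\medskip
\emph{Proof of Theorems \ref{mainthm} and \ref{genthm}:} Theorem \ref{mainthm} is the case $\K=\I^{(t)}(G)$ of Theorem \ref{genthm}, so we prove the latter.

Since $\lambda_v\leq1/t$ we have $p_v\leq p=1/(t+1)$. Let $X$ be $p$-random and let $Y$ contain each vertex $v$ independently with probability $p_v/p$, where $S$, $X$ and $Y$ are independent. Put $R=X\cap Y$ and $Z=Y\sm\Gamma(S)$. Then $R$ is as in Lemma \ref{complem}, and $R\sm\Gamma(S)=X\cap Z$. Taking the up-set $\B$ from Lemma \ref{complem} and applying Lemma \ref{mixlem} we obtain
\begin{equation}\label{chain}
\Prob(S\in\A)\leq\Prob(X\cap Z\in\B)\leq p^t\max_{K\in\K}\Prob(K\subseteq Z).
\end{equation}

Now let $K$ be an independent $t$-set and condition on $S\sm K$. If this set meets $\Gamma(K)$ then $K\not\subseteq S$. Otherwise the vertices $v\in K$ belong to $S$ independently, with probabilities $p_v$. Hence
\begin{equation}\label{star}
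\Prob(K\subseteq S)=\Prob\big(K\cap\Gamma(S)=\emptyset\big)\prod_{v\in K}p_v=p^t\,\Prob(K\subseteq Z).
\end{equation}
So the right side of (\ref{chain}) is $\max_{K\in\K}\Prob(S\in\I_K(G))$, and multiplying by $w(\I(G))$ gives the result. \qed

\medskip
\emph{Proof of Theorem \ref{eqthm}:} A family as in (i) attains equality by definition. Let $L$ be as in (ii), and let $K\subseteq L$ be a $t$-set. If $S$ meets $\Gamma(L)$ then $S$ contains no $t$-subset of $L$. Conditionally on $S\cap\Gamma(L)=\emptyset$, the set $S\cap L$ is a $p$-random subset of $L$, and so has at least $t+1$ elements with probability $p^t$. Thus $\F_L(G)$ and $\I_K(G)$ have the same weight, and equality holds.

Conversely, suppose that $\A$ attains equality. We use the notation of the last two proofs, with $\K=\I^{(t)}(G)$. Both inequalities in (\ref{chain}) are equalities, so $\alpha=p^t\delta>0$ and (\ref{term}) is an equality for every $T$. Let $f=f_V$ be the indicator function of $\B$. We will show that
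\begin{equation}\label{goal}
c(T)\hat f(T)^2=M_{|T|}\hat f(T)^2\qquad\textrm{for all }T\subseteq V.
\end{equation}
Both sides vanish if $|T|<t$. Note that $\Prob(Z=V)>0$, since we may have $S=\emptyset$ and $Y=V$. Also, as $t\geq2$, it follows from (\ref{growth}) and the values listed before it that $M_k>0$ iff $k=t$ or $k\geq t+2$.

First suppose that $M_{|T|}>0$ and $\hat f(T)\neq0$. The right side of (\ref{term}) is then positive, so equality there forces $c(T)=M_{|T|}$ and $\Prob(T\subseteq Z)=\delta$. In particular (\ref{goal}) holds for $T$. Moreover, for every independent $t$-set $K\subseteq T$,
\begin{equation}\label{tight}
\Prob(K\subseteq Z)=\delta\qquad\textrm{and}\qquad\Prob(K\subseteq Z,\ T\not\subseteq Z)=0.
\end{equation}
Each outcome of the form $S=\{u\}$, $Y=V$ has positive probability, so (\ref{tight}) implies that $\Gamma(T)=\Gamma(K)$. Hence $\Gamma(T)$ is disjoint from $K$.

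Every vertex $u\in T$ lies in some such $K$, since otherwise the terms $J$ and $J\cup\{u\}$ in the definition of $c(T)$ would cancel, giving $c(T)=0$. So $T$ is independent. Writing $k=|T|$, we therefore have
\[
M_k=c(T)=\sum_{j=t}^k(-1)^{k-j}\binom kj=(-1)^{k-t}\binom{k-1}{t-1}.
\]
By (\ref{rec}) this means that $M_{k-1}=0$, so $k$ is $t$ or $t+2$. Consequently $\hat f$ vanishes on all sets of size greater than $t+2$.

It remains to prove (\ref{goal}) when $|T|=t+1$. The right side is zero, so we may assume that $T$ is not free. For $W\supseteq T$, the function $f_W$ is obtained from $f$ by setting $\chi_v=-1/\sqrt t$ for all $v\notin W$. Hence
\[
\hat f_W(T)=\hat f(T)-\frac1{\sqrt t}\sum_{v\notin W}\hat f(T\cup\{v\}).
\]
If $v\notin T$ and $\hat f(T\cup\{v\})\neq0$ then (\ref{tight}), applied to $T\cup\{v\}$, shows that with probability one $T\subseteq Z$ implies $v\in Z$. It follows that $\hat g(T)=\Prob(T\subseteq Z)\hat f(T)$, where $\Prob(T\subseteq Z)>0$. Equality in (\ref{term}) now gives $c(T)\hat f(T)^2=0$, and (\ref{goal}) is proved.

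Let $\beta=\Prob(X\in\B)$, so $\beta\geq\alpha>0$. By (\ref{id1}), (\ref{id2}) and (\ref{goal}) we have $\beta^2=p^t\beta$, and hence $\beta=p^t$. Therefore $\B$ is one of the two types of family in Theorem \ref{cubethm}. Now $\A$ has maximum weight and is contained in the $t$-intersecting family $\B\cap\I(G)$, so $\A=\B\cap\I(G)$. If $\B$ is of the first type we obtain (i).

Otherwise $\A=\F_L(G)$, and
\[
\hat f(L)=-(t+1)(p\sqrt t)^{t+2}\neq0.
\]
So the argument above applies with $T=L$. It shows that $L$ is independent and that $\Gamma(K)=\Gamma(L)$ for every $t$-set $K\subseteq L$. By (\ref{star}) and (\ref{tight}), each of the $t$-stars $\I_K(G)$ has maximum weight. Finally, if some $v\in L$ had $\lambda_v<1/t$ then the outcome $S=\emptyset$, $Y=V\sm\{v\}$ would have positive probability. This contradicts (\ref{tight}) for any $t$-set $K\subseteq L\sm\{v\}$. Thus (ii) holds. \qed

\end{document}
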